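\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Kh}{\widehat{K}}
\DeclareMathOperator{\Spe}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Four-centre Slater integrals]{Four-centre integrals over Slater orbitals have no closed form}
\author{Claude}
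\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle in the negative the problem of evaluating in closed form the four-centre electron repulsion integral over Slater orbitals. For every choice of orbitals and exponents, this integral cannot be obtained from the nuclear coordinates by finitely many algebraic operations, differentiations, primitives and substitutions into arbitrary analytic functions of at most five variables. Functions of six variables suffice. The obstruction is a simple factor of a differential Galois group, which we find by studying linear forms on the variety of complex quadrilaterals with fixed sides.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Molecular wave functions are usually expanded in orbitals attached to the nuclei. The orbitals of Slater \cite{Sla} have the right cusp at the nucleus and the right kind of decay, and their simplest integrals are elementary. For instance, if $\rho=|x_1-x_2|$, then
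\[
\int_{\R^3}e^{-|y-x_1|}\,e^{-|y-x_2|}\,dy=\pi\Big(1+\rho+\frac{\rho^2}{3}\Big)e^{-\rho}.
\]
In this paper a \emph{Slater orbital} is any non-zero function on $\R^3$ which is a finite sum of terms $P(y)|y|^je^{-\zeta|y|}$, with $P$ a polynomial, $j\geq0$ an integer and $\zeta>0$. This includes hydrogenic bound states, Coulomb Sturmians and contracted orbitals. For a molecule with four or more atoms, the matrix of the Hamiltonian involves the \emph{four-centre integral}
\begin{equation}\label{eq:I}
I(x_1,\dots,x_4)=\iint\frac{\chi_1(y-x_1)\chi_2(y-x_2)\,\chi_3(y'-x_3)\chi_4(y'-x_4)}{|y-y'|}\,dy\,dy'.
\end{equation}

The evaluation of \eqref{eq:I} is one of the oldest problems of quantum chemistry \cite{BC,MR}. For Gaussian orbitals, Boys \cite{Boy} expressed it through the error function, and this is the main reason why Gaussians are used in practice. For Slater orbitals only infinite series and definite integrals have been found. We prove that no finite formula exists, whichever special functions of up to five variables are allowed.

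\subsection{Closed forms}
Let $K=\C(t_1,\dots,t_n)$, with derivations $\partial_a=\partial/\partial t_a$.

\begin{definition}\label{def:arity}
Let $r\geq1$. A holomorphic function $f$ on a connected open subset of $\C^n$ has \emph{arity at most $r$} if, on some non-empty connected open subset, there is a tower of differential fields of meromorphic functions
\[
K=E_0\subset E_1\subset\dots\subset E_l\ni f
\]
in which $E_j$ is generated over $E_{j-1}$, as a differential field, by a function $f_j$ of one of three types:
\begin{enumerate}
\item $f_j$ is algebraic over $E_{j-1}$;
\item all the derivatives $\partial_af_j$ lie in $E_{j-1}$;
\item $f_j=\varphi(g_1,\dots,g_r)$, where $g_1,\dots,g_r\in E_{j-1}$ and $\varphi$ is any holomorphic function on an open subset of $\C^r$.
\end{enumerate}
The \emph{arity} of $f$ is the least such $r$.
\end{definition}

Elementary and Liouvillian functions have arity one, and so do multiple polylogarithms of any depth. So does every finite expression built from these and from Bessel functions, elliptic functions, the functions ${}_pF_q$ with fixed parameters or the Gamma function. Appell functions have arity at most two. Infinite sums and definite integrals depending on parameters are not among the operations, since \eqref{eq:I} would then be its own closed form.

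\subsection{Results}
The integral $I$ is real analytic where the four centres are distinct. We regard it as a holomorphic function of their twelve coordinates.

\begin{theorem}\label{thm:main}
For all Slater orbitals $\chi_1,\dots,\chi_4$, the four-centre integral $I$ has arity exactly six.
\end{theorem}

Four points have six degrees of freedom up to rigid motions, so the upper bound is easy. The theorem says that no reduction is possible beyond this obvious one. There is no genericity assumption on the exponents. In particular the theorem covers four identical $1s$ orbitals, as in the minimal basis for $\mathrm{H}_4$.

\begin{corollary}
No four-centre integral over Slater orbitals is elementary or Liouvillian. None is a finite expression in analytic special functions of at most five variables and their iterated primitives.
\end{corollary}

The function $I$ satisfies a linear differential system of finite rank, and the proof shows that the Lie algebra of its Galois group has a simple quotient which needs six variables. Theorem~\ref{thm:criterion} converts this into a lower bound on the arity. The geometric input is the following.

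\begin{theorem}\label{thm:quad}
Let $\zeta_1,\dots,\zeta_4>0$ and
\begin{equation}\label{eq:Z}
Z=\{k\in(\C^3)^4:\ k_i\cdot k_i=\zeta_i^2,\ k_1+k_2+k_3+k_4=0\}.
\end{equation}
Let $\pm k^1,\dots,\pm k^m$ be the critical points of a generic linear form on the smooth locus of $Z$. They span a space of dimension at least six, and their monodromy group contains the Weyl group $W(D_m)$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} concerns formulas valid on an open set of configurations. It does not address special geometries, integrals with fewer centres or numerical approximation.
\end{remark}

\subsection{Relation to other work}
\subsubsection{Molecular integrals}
Exact evaluations are known for various integrals with one or two centres. They include the exchange integral of $\mathrm H_2$ \cite{Sug}, the two-centre integrals of \cite{Pac}, the atomic three-electron integral \cite{FH} and, recently, a cyclic atomic four-electron integral \cite{Mat}. For four centres there are one-centre expansions \cite{BC} and reductions to lower-dimensional integrals by Fourier or Gaussian transforms \cite{BPC,SK}. Current methods still end in numerical quadrature \cite{CSSG}. We know of no earlier proof that \eqref{eq:I} is not even elementary.

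\subsubsection{Non-representability}
Galois-theoretic obstructions to solving an equation by special functions were developed by Singer \cite{Sin} and, in several variables, by Khovanskii \cite{Kho}. Superpositions of arbitrary analytic functions go back to Hilbert's thirteenth problem. The classical method of Ostrowski \cite{Ost} uses the absence of algebraic differential equations, so it does not apply to $I$. Our use of K\"ahler differentials follows Ax \cite{Ax}, and the passage to algebraic subvarieties tangent to a flat connection is in the spirit of \cite{BCFN}.

\subsubsection{Cuts and Fourier transforms}
In momentum space, $Z$ is the locus where the four propagators have a pole, that is, the maximal cut. It is a familiar principle that the maximal cut governs the homogeneous part of the differential equations of a Feynman integral \cite{PT}. For one-loop motives, Mounoud \cite{Mou} realises cuts as residue morphisms which isolate subquotients, and Proposition~\ref{prop:cut} is an analogue of this for $D$-modules. The use of independent exponents to produce a large torus in a Galois group is standard in dimension one \cite{Ka90}. The connectedness argument of Proposition~\ref{prop:monodromy} is of the kind introduced in \cite{GL}.

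\subsection{Organisation of the paper}
Section~\ref{sec:arity} bounds the arity of a function from below in terms of its Galois group. Section~\ref{sec:quad} is independent of it and proves Theorem~\ref{thm:quad}. In section~\ref{sec:momentum} we extract the maximal cut from the differential system of $I$ and compute its exponents at infinity. Section~\ref{sec:galois} combines these results to prove Theorem~\ref{thm:main}.

\section{Arity and differential Galois groups}\label{sec:arity}

\subsection{Compressible connections}
A \emph{connection} over $K$, or over its algebraic closure $\Kb$, is a finite-dimensional vector space with commuting actions of the $\partial_a$ satisfying the Leibniz rule. Let $M$ be a connection over $K$, with differential Galois group $G$ and Lie algebra $\g$; see \cite[Chapters 1, 2 and Appendix D]{vdPS}. The representations of the identity component $G^\circ$ correspond to the subquotients of the tensor constructions on $M_{\Kb}$. In particular a simple (non-abelian) quotient $\s$ of $\g$, with the adjoint action, defines a connection $\s^\sharp$ over $\Kb$.

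\begin{definition}
A connection over $\Kb$ is \emph{$r$-compressible} if it has a basis which is killed by $n-r$ linearly independent vector fields with coefficients in $\Kb$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $f$ have arity at most $r\leq n$, and assume that $M=K[\partial]f$ is finite-dimensional over $K$. Then $\s^\sharp$ is $r$-compressible for every simple quotient $\s$ of $\g$.
\end{theorem}

\subsection{Vertical derivations}
Fix a tower as in Definition~\ref{def:arity}, and let $\U$ be a differential closure of $E_l$ \cite{Kol}. Its field of constants is $\C$, and every finite system of differential equations over $\U$ which is solvable in an extension is solvable in $\U$. Thus $\U$ contains $\Kb$, and a fundamental matrix of every connection over $\Kb$.

Let $\Omega=\Omega_{\U/K}$ be the module of K\"ahler differentials. It is a $\U[\partial]$-module, with $\partial_a(u\,dv)=\partial_au\,dv+u\,d\partial_av$. Let $\mathfrak L$ be the complex Lie algebra of $K$-derivations of $\U$ which commute with all the $\partial_a$. Its elements are the $\U[\partial]$-linear maps $\Omega\to\U$.

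\begin{lemma}\label{lem:injective}
Every $\U[\partial]$-linear map from a submodule of $\Omega$ to $\U$ extends to $\Omega$. The action on the solutions of $M$ gives a surjection $\mathfrak L\to\g$.
\end{lemma}
\begin{proof}
We check Baer's criterion for the module $\U$. A left ideal of $\U[\partial]$ has finitely many generators $P_j$. Consider a linear map from it to $\U$, with $P_j\mapsto b_j$. The pushout is a module $N\supset\U$ containing an element $y$ with $P_jy=b_j$. In $\operatorname{Sym}_\U N$, identify $1\in\U\subset N$ with the unit. The result is a polynomial ring over $\U$ with commuting derivations, and the system $P_jy=b_j$ is solvable in its fraction field. It is therefore solvable in $\U$. So $\U$ is injective.

Let $E\subset\U$ be the Picard--Vessiot field of $M$. Then $\g$ is the Lie algebra of $K$-derivations of $E$ commuting with the $\partial_a$. Such a derivation defines a linear map on the submodule $\U\otimes_E\Omega_{E/K}$ of $\Omega$, and we extend it.
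\end{proof}

\subsection{Functions of $r$ arguments}
Let $g_1,\dots,g_\rho\in\U$ have linearly independent gradients, with $\rho\leq r$. Complete them by some of the coordinates to a family $g_1,\dots,g_n$ with the same property. Let $D_1,\dots,D_n$ be the $\U$-linear combinations of the $\partial_a$ such that $D_bg_c=\delta_{bc}$. They commute. The field
\[
F=\{u\in\U:\ D_bu=0\text{ for all }b>\rho\}
\]
is algebraically closed and stable under all the $D_b$. It consists of the elements whose gradient lies in the span of the gradients of $g_1,\dots,g_\rho$.

For $\delta\in\mathfrak L$ set $\delta_F=\delta-\sum_{b\leq\rho}\delta(g_b)D_b$. The derivations $[\delta_F,D_b]$ and $[\delta_F,\delta'_F]-[\delta,\delta']_F$ are combinations of the $\partial_a$ which kill $g_1,\dots,g_n$, so they vanish. Hence $\delta_F$ preserves $F$, and
\[
\mathfrak n_F=\{\delta\in\mathfrak L:\ \delta_F|_F=0\}
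\]
is an ideal of $\mathfrak L$. An element of $\mathfrak n_F$ which kills $g_1,\dots,g_\rho$ kills $F$.

\begin{lemma}\label{lem:block}
Let $S$ be a connection over $\Kb$, with fundamental matrix $\Phi\in\GL_d(\U)$. If $\mathfrak n_F$ kills $\Phi$, then $S$ is $r$-compressible.
\end{lemma}
\begin{proof}
For $u\in F$ let $\theta_u=du-\sum_{b\leq\rho}D_bu\,dg_b\in\Omega$. A direct computation gives
\[
\partial_a\theta_u=\sum_{b\leq\rho}\partial_ag_b\;\theta_{D_bu}.
\]
So the $\theta_u$ span a submodule $\Theta$, and $\mathfrak n_F$ consists of the elements of $\mathfrak L$ vanishing on $\Theta$.

Each entry $\omega$ of $\Phi^{-1}d\Phi$ is killed by the $\partial_a$, because $\partial_a\Phi=A_a\Phi$ with $dA_a=0$. Suppose that $\omega\notin\Theta$. The map $\Theta\oplus\U\omega\to\U$ sending $\Theta$ to $0$ and $\omega$ to $1$ is then $\U[\partial]$-linear. By Lemma~\ref{lem:injective} it extends to an element of $\mathfrak n_F$ which does not kill $\Phi$. We conclude that all the entries of $d\Phi$ lie in $\Theta$.

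Let $\xi$ be any $F$-derivation of $\U$. Then $\xi-\sum_a\xi(t_a)\partial_a$ is a $K$-derivation which vanishes on every $\theta_u$. Therefore
\begin{equation}\label{eq:horizontal}
\xi(\Phi)=\sum_a\xi(t_a)\,\partial_a\Phi .
\end{equation}
Choose a variety $B$, \'etale over $\C^n$, on which $S$ is defined. Let $\mathcal P=B\times\GL_d$ be the frame bundle, with its horizontal foliation. The generic point of $B$ and $\Phi$ define a point of $\mathcal P(\U)$. Let $Y$ be its Zariski closure over $F$. By \eqref{eq:horizontal}, $Y$ is tangent to the foliation, and the $F$-derivations $D_{\rho+1},\dots,D_n$ show that $\dim Y\geq n-r$. Spread $Y$ out to a family of complex subvarieties and translate them by $\GL_d(\C)$. We obtain tangent algebraic subvarieties of dimension at least $n-r$ which cover a dense open subset of $\mathcal P$.

Take a covering family of tangent irreducible subvarieties of maximal dimension $c\geq n-r$. It consists of the general fibres of a rational map, by the proof of the lemma in \cite[\S2.3]{LPT}. The same argument shows that it is unique: otherwise the members of one family meeting a general member of another would sweep out a tangent subvariety of larger dimension. The family is therefore $\GL_d$-invariant. So its tangent spaces are the horizontal lifts of a $c$-dimensional space $\mathcal W$ of rational vector fields on $B$.

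The members of the family through a general subvariety of dimension $n-c$ sweep out a subvariety of dimension $n$ which dominates $B$. Its generic point is a basis of $S$, defined over a finite extension of $\C(B)$ and killed by $\mathcal W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
Call a simple quotient $\s$ of $\g$ \emph{large} if $\s^\sharp$ is not $r$-compressible. The image of $\mathfrak n_F$ in a large quotient is an ideal. It is non-zero by Lemma~\ref{lem:block}, so it is all of $\s$.

We construct ideals $\mathfrak a_j\subset\mathfrak L$ which kill $E_j$ and surject onto every large quotient. Start from $\mathfrak a_0=\mathfrak L$.
\begin{enumerate}
\item If $f_j$ is algebraic, take $\mathfrak a_j=\mathfrak a_{j-1}$.
\item If $f_j$ is a primitive, then $\delta f_j\in\C$ for $\delta\in\mathfrak a_{j-1}$. Take $\mathfrak a_j=[\mathfrak a_{j-1},\mathfrak a_{j-1}]$.
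\item If $f_j=\varphi(g_1,\dots,g_r)$, form $F$ from a maximal subfamily of the $g_b$ with independent gradients. Then $f_j\in F$. Take $\mathfrak a_j=[\mathfrak a_{j-1},\mathfrak n_F]\subset\mathfrak a_{j-1}\cap\mathfrak n_F$.
\end{enumerate}
Surjectivity is preserved because $[\s,\s]=\s$.

Let $\mathfrak a\subset\g$ be the image of $\mathfrak a_l$. Being an ideal, it has finitely many conjugates under $G$. Conjugation by $G$ permutes the large quotients, since it changes $\s^\sharp$ by an automorphism of $\Kb$ over $K$. So every conjugate of $\mathfrak a$ surjects onto every large quotient. Taking brackets, we see that their intersection does too. This intersection kills $\gamma f$ for all $\gamma\in G$. These functions span the solutions of $M$, because the solution $f$ does not factor through a proper quotient of $M=K[\partial]f$. The intersection is thus zero, and there is no large quotient. \qed

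\section{Quadrilaterals with fixed sides}\label{sec:quad}

From now on $n=12$, and $t_1,\dots,t_{12}$ are the coordinates of $x=(x_1,\dots,x_4)\in(\C^3)^4$. The dot product is complex bilinear, and $v^2=v\cdot v$. We let $K_0=\C(\PP^{11})\subset K$ be the field of homogeneous functions of degree zero.

\subsection{Critical points}
The equations \eqref{eq:Z} define a smooth variety of dimension five at every point where the $k_i$ are not all collinear. The quadrilaterals which do not span $\C^3$ depend on at most four parameters: two for a non-degenerate plane and two inside it, or one for a degenerate plane and at most three inside it. They therefore contain no component of $Z$.

The spanning quadrilaterals form an $\mathrm O_3(\C)$-torsor over an open subset of the plane with coordinates $u=k_1\cdot k_3$ and $v=k_2\cdot k_3$. We have $k_1\cdot k_2=-u-v+\text{const}$. The Gram determinant $\det(k_1,k_2,k_3)^2$ has degree three in $(u,v)$, so it is not a square. Hence $Z$ is irreducible. The functions $(k_i\times k_j)^2$, for $i\neq j$, and
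\begin{equation}\label{eq:dihedral}
(k_1\times k_2)\cdot(k_3\times k_4)=u^2-v^2+\text{lower terms}
\end{equation}
are non-zero at a general point. At such a point any three $k_i$ are independent.

Let $Z'$ be the set of non-collinear quadrilaterals. A point $k\in Z'$ is critical for the linear form $x\cdot k=\sum x_i\cdot k_i$ if and only if
\begin{equation}\label{eq:critical}
x_i=y+\nu_ik_i\qquad(1\leq i\leq4)
\end{equation}
for some $y\in\C^3$ and $\nu\in\C^4$. The triples $(k,y,\nu)$ form the conormal bundle $X$ of $Z'$. It is smooth and irreducible of dimension twelve, and \eqref{eq:critical} defines a map $p:X\to\C^{12}$.

For $\xi\in\C^3$ write
\[
c_i=\xi\cdot k_i/\zeta_i^2,\qquad \pi_i\xi=\xi-c_ik_i .
\]
Tangent vectors to $Z'$ are the $\kappa$ with $\kappa_i\cdot k_i=0$ and $\sum\kappa_i=0$. The kernel of $dp$, which is also the kernel of the Hessian of $x\cdot k$, consists of the vectors $(\dot k,\dot y,\dot\nu)=(\kappa,-\xi,c)$ such that
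\begin{equation}\label{eq:kernel}
\nu_i\kappa_i=\pi_i\xi\qquad(1\leq i\leq 4).
\end{equation}
If no $\nu_i$ vanishes, put $\lambda_i=1/\nu_i$. This kernel is then identified with the kernel of the symmetric $3\times3$ matrix
\[
H=\sum_i\lambda_i\pi_i .
\]
By block elimination, the Jacobian of $p$ is a unit times $J=(\nu_1\nu_2\nu_3\nu_4)^2\det H$.

We denote by $\Sigma^\circ=\{\pm k^1,\dots,\pm k^m\}\subset Z'(\Kb_0)$ the set of critical points of the generic linear form. Each of them satisfies $x\cdot dk=0$, that is,
\begin{equation}\label{eq:gradient}
k=\nabla(x\cdot k).
\end{equation}

\subsection{The caustic}
\begin{lemma}\label{lem:fold}
The critical locus of $p$ has exactly one component $X_1$ which dominates $Z$. At a general point of $X_1$, the map $p$ is a simple fold. The closure $\Delta$ of $p(X_1)$ is a conic hypersurface. Its conormal vector $\kappa$ at a general point satisfies $\kappa_1^2\neq0$, and $\kappa_1,\dots,\kappa_4$ span $\C^3$.
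\end{lemma}
\begin{proof}
Fix a general $k$. On the coordinate plane of $\lambda_i,\lambda_j$, the cubic $\det H$ equals
\[
\frac{(k_i\times k_j)^2}{\zeta_i^2\zeta_j^2}\,\lambda_i\lambda_j(\lambda_i+\lambda_j).
\]
If it had a linear factor, at most one coefficient of this factor would vanish and the others would be equal. After relabelling, $\det H$ would vanish whenever $\lambda_4=\lambda_1+\lambda_2+\lambda_3=0$. But there $H=-\sum_{i\leq3}\lambda_ik_ik_i^T/\zeta_i^2$, which is invertible if $\lambda_1\lambda_2\lambda_3\neq0$. So $\det H$ is irreducible. It has degree exactly two in each $\lambda_i$, hence $J$ is an irreducible polynomial in $\nu$. This proves the first assertion.

The other properties are open conditions on $X_1$, so we only need one suitable point. Suppose that no $\nu_i$ vanishes and that $\ker H=\C\xi$. The kernel of $dp$ is spanned by $(\kappa,-\xi,c)$, with $\kappa_i=\lambda_i\pi_i\xi$. The vector $\kappa$ annihilates the image of $dp$, since
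\[
\sum_i\kappa_i\cdot(\dot y+\dot\nu_ik_i+\nu_i\dot k_i)=\xi\cdot\sum_i\dot k_i=0 .
\]
The derivative of $\det H$ along the kernel is a non-zero multiple of
\[
\xi\cdot\dot H\xi=-\sum_i\lambda_i^2c_i(\pi_i\xi)^2-2\sum_i\lambda_ic_i\,\xi\cdot\kappa_i=-3C,
\quad\text{where}\quad C=\sum_i\lambda_i^2c_i(\pi_i\xi)^2 .
\]
So $p$ is a simple fold, with conormal $\kappa$, as soon as $C\neq0$.

Now let $\xi$ vary near $\xi_0=k_1\times k_2$. At $\xi_0$ we have $c_1=c_2=0$ and $c_3c_4\neq0$. The span of the $\pi_i\xi_0$ is thus the span of $\xi_0,k_3,k_4$, which is $\C^3$ by \eqref{eq:dihedral}. Hence there is a unique relation $\sum\lambda_i(\xi)\pi_i\xi=0$ with $\lambda_1=1$, and $\lambda(\xi_0)=(1,-1,0,0)$. At $\xi_0$ the matrix $H=\pi_1-\pi_2$ has rank two, and
\[
dC=\xi_0^2\,(dc_1+dc_2)\neq0 .
\]
For general $\xi$, therefore, $H$ has rank two and $C\neq0$. The same computation at $k_3\times k_4$ shows that $\lambda_3(\xi)$ and $\lambda_4(\xi)$ do not vanish identically. A general $\xi$ thus gives a point of $X_1$ at which $p$ is a fold, the $\kappa_i$ span $\C^3$, and $\kappa_1^2=(\pi_1\xi)^2\neq0$.
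\end{proof}

\begin{lemma}\label{lem:inertia}
The local monodromy around $\Delta$ acts on $\Sigma^\circ$ as a double transposition $(k,k')(-k,-k')$ with $k'\neq\pm k$. It fixes every collinear $k\in Z(\Kb_0)$ satisfying \eqref{eq:gradient}.
\end{lemma}
\begin{proof}
Let $(k^*,y,\nu)$ be a general point of $X_1$, with image $x^*$. Let $w$ be a local equation of $\Delta$ with $\nabla w(x^*)=\kappa$. Consider a branch near $x^*$ of any $k\in Z(\Kb_0)$ satisfying \eqref{eq:gradient}. Expand $h=x\cdot k$ as a Puiseux series $\sum h_qw^q$, with coefficients depending on coordinates along $\Delta$.

Suppose that the least non-zero exponent $q$ is less than $1$. Then $k\sim qh_qw^{q-1}\kappa$ is unbounded, and $k_1^2=\zeta_1^2$ forces $\kappa_1^2=0$. This contradicts Lemma~\ref{lem:fold}. So $k$ has a limit $\bar k\in Z$ at $x^*$.

Suppose that the branch is ramified. Let $q$ be the least non-integral exponent, and let $k'$ be the continuation of $k$ around $\Delta$. The leading term of $k'-k$ is a non-zero multiple of $w^{q-1}\kappa$. From $(k_i'-k_i)\cdot(k_i'+k_i)=0$ we get $\kappa_i\cdot\bar k_i=0$ for all $i$. Since the $\kappa_i$ span $\C^3$, the quadrilateral $\bar k$ is not collinear. This proves the second assertion.

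For a ramified branch in $\Sigma^\circ$, passing to the limit gives $x_i^*=\bar y+\bar\nu_i\bar k_i$. Both $x_i^*-y$ and $x_i^*-\bar y$ are orthogonal to $\kappa_i$, so $\bar y=y$. Then $\bar\nu_i\bar k_i=\nu_ik_i^*\neq0$, whence $\bar k_i=\pm k_i^*$. The $k_i^*$ satisfy only one linear relation, so $\bar k=\pm k^*$. At each of these two points $p$ is a simple fold. Exactly two branches converge to each of them, and the monodromy exchanges the two.
\end{proof}

\subsection{Monodromy}
Let $\Gamma\subset\operatorname{Gal}(\Kb_0/K_0)$ be the closed normal subgroup generated by the inertia groups above $\PP\Delta$.

\begin{proposition}\label{prop:monodromy}
The group $\Gamma$ acts on $\Sigma^\circ$ transitively, with image $W(D_m)$.
\end{proposition}
\begin{proof}
Let $X'$ be the normalisation of $\PP^{11}$ in the largest subfield of $\C(\PP X)$ which is unramified above $\PP\Delta$. Transitivity means that $X'\to\PP^{11}$ has degree one. Since $\PP X$ is smooth, $p$ factors as
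\[
\PP X\to X'\to\PP^{11}.
\]
Let $B\subset\PP X$ be the preimage of the locus where the second map is not \'etale. As $X'$ is normal, $B$ lies in the critical locus of $p$. It does not contain $\PP X_1$, which dominates $\PP\Delta$. By Lemma~\ref{lem:fold}, $B$ meets a general fibre $\PP^6$ of $\PP X\to Z'$ in codimension at least two.

A general line in this fibre avoids $B$, and $p$ embeds it as a line $\ell\subset\PP^{11}$. Its image in $X'$ is a section over $\ell$ along which $X'\to\PP^{11}$ is \'etale. This section is open and closed in the preimage of $\ell$. Now the preimage of any line, under a surjective morphism from an irreducible complete variety to a projective space, is connected \cite[Theorem 3.3.3]{Laz}. So the section is the whole preimage, and the degree is one.

By Lemma~\ref{lem:inertia}, the image of $\Gamma$ is generated by reflections in roots $e_i\pm e_j$. By transitivity, the graph which these roots define on $\{1,\dots,m\}$ is connected. After changing the signs of some $k^j$, the reflections of a spanning tree generate the symmetric group $S_m$. Transitivity on all $2m$ points requires a further reflection in some $e_i+e_j$. Together they generate $W(D_m)$.
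\end{proof}

\subsection{Span of the critical points}
The next proposition completes the proof of Theorem~\ref{thm:quad}. In particular it shows that $m\geq6$.

\begin{proposition}\label{prop:span}
The $\Kb_0$-span of $\Sigma^\circ$ has dimension at least six.
\end{proposition}
\begin{proof}
It suffices to find one linear form with six linearly independent non-degenerate critical points. We take
\[
x^\varepsilon=(\varepsilon e,0,x_3,x_4),
\]
where $x_3,x_4\in\R^3$ are general, $e\in\R^3$ is then general, and $\varepsilon$ is small. We show that the limits of such critical points, as $\varepsilon\to0$, span six dimensions. By the implicit function theorem, these limits include the non-degenerate critical points of $x^0$. They also include the non-degenerate critical points of $e\cdot k_1$ on any smooth curve of critical points of $x^0$ along which the Hessian has corank one.

Let $\Pi$ be the plane of $x_3,x_4$. Put $u_i=x_i/|x_i|$ and $b_\pm=\zeta_3u_3\pm\zeta_4u_4$. The quadrilaterals with $k_3=\zeta_3u_3$ and $k_4=\pm\zeta_4u_4$ form two smooth complex circles. On them $k_1$ moves in a plane orthogonal to $b_\pm$, around the point
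\[
-a_\pm b_\pm,\qquad a_\pm=\frac{b_\pm^2+\zeta_1^2-\zeta_2^2}{2b_\pm^2}.
\]
These quadrilaterals are critical for $x^0$, with $y=0$ and $\nu_1=\nu_2=0$. In \eqref{eq:kernel} we get $\xi=0$, then $\kappa_3=\kappa_4=0$ and $\kappa_1=-\kappa_2\in\C\,k_1\times k_2$. So the corank is one. The function $e\cdot k_1$ has two non-degenerate critical points on each circle. These four points have the same span as the centres $o_\pm\in\Pi^4$ of the circles together with
\[
(e_+,-e_+,0,0),\qquad(e_-,-e_-,0,0),
\]
where $e_\pm$ is the projection of $e$ on $b_\pm^\perp$. We need two more vectors.

\emph{First case: after relabelling, $\zeta_1=\zeta_2$ and $\zeta_3=\zeta_4$.} Let $u_0$ be the unit vector along $x_3-x_4$. Consider the circle of quadrilaterals $(k_1,-k_1,\zeta_3u_0,-\zeta_3u_0)$ with $k_1\in\Pi$. Its general point is critical for $x^0$, with $y$ the intersection of $\C k_1$ and the line $x_3x_4$. Here $\lambda_1+\lambda_2=0$ and $\lambda_3+\lambda_4\neq0$, so $H=(\lambda_3+\lambda_4)\pi_3$ has corank one. The span thus also contains $(0,0,u_0,-u_0)$ and $(e_0,-e_0,0,0)$, where $e_0$ is the projection of $e$ on $\Pi$.

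The last two components of $o_+$, $o_-$ and $(0,0,u_0,-u_0)$ give three independent vectors. The vectors $e_+,e_-,e_0$ are the projections of $e$ on three mutually orthogonal planes, so they are independent too. The span has dimension six.

\emph{Second case: no such relabelling exists.} We may assume $\zeta_1\neq\zeta_2$. There is a sign $\sigma$ such that $\zeta_0=\zeta_1+\sigma\zeta_2$ differs from all the numbers $\pm\zeta_3\pm\zeta_4$, since otherwise $\{\zeta_1,\zeta_2\}=\{\zeta_3,\zeta_4\}$. The triangles $k_0+k_3+k_4=0$ with $k_i^2=\zeta_i^2$ then have non-zero Gram determinant, and they form an $\mathrm{SO}_3(\C)$-torsor. We embed it in $Z'$ by
\[
k_1=\zeta_1k_0/\zeta_0,\qquad k_2=\sigma\zeta_2k_0/\zeta_0 .
\]
Equations \eqref{eq:critical} and \eqref{eq:kernel} apply to triangles as well, with centres $0,x_3,x_4$. As these centres are general up to translation, every critical triangle is non-degenerate and has $\nu_0\nu_3\nu_4\neq0$. It is critical on $Z'$ with $\lambda_1+\lambda_2=\lambda_0$, hence with the same matrix $H$. So it is non-degenerate on $Z'$.

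The triangles in $\Pi$ form two copies of $\C^*$, each stable under $k\mapsto-k$. On each copy the linear form is $\alpha s+\beta/s$ with $\alpha\beta\neq0$, so it has a critical point. By symmetry under reflection in $\Pi$, this point is critical among all triangles. We obtain two critical points $k'\neq\pm k''$ in $\Pi^4$, and they are not proportional.

The linear map $k\mapsto\sigma\zeta_2k_1-\zeta_1k_2$ kills $k'$ and $k''$. It sends $o_\pm$ to $(\zeta_1-\zeta_0a_\pm)b_\pm$. These two vectors are independent, because $a_\pm$ is non-constant when $\zeta_1\neq\zeta_2$. So $o_+,o_-,k',k''$ span a space $\Lambda\subset\Pi^4$ of dimension four, which does not depend on $e$.

The projection of $\Lambda$ on the last two components contains $(u_3,0)$, $(0,u_4)$ and $(k_3',k_4')$. These are independent: otherwise $y\in\C x_3\cap\C x_4=0$, and $\nu_0=0$. Hence $\Lambda$ contains at most a line of vectors $(w,-w,0,0)$. Finally, $e_+$ and $e_-$ have the same non-zero component normal to $\Pi$, while $e_+-e_-$ is a general vector of $\Pi$. The two vectors $(e_\pm,-e_\pm,0,0)$ are therefore independent modulo $\Lambda$.
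\end{proof}

\section{The four-centre integral in momentum space}\label{sec:momentum}

\subsection{Fourier transform}
For $k\in i\R^3$ let $\hat\chi(k)=\int\chi(y)e^{k\cdot y}dy$. The transform of $e^{-\zeta|y|}$ is $8\pi\zeta/(\zeta^2-k^2)^2$. Differentiating in $\zeta$ and $k$, we see that the transform of a Slater orbital is a non-zero rational function. It is $O(|k|^{-4})$ on $i\R^3$, and its poles lie on spheres $k^2=\zeta^2$ with $\zeta>0$. Since it decays, it has at least one pole. For each $i$ we choose a polar sphere $k_i^2=\zeta_i^2$ of $\hat\chi_i$, and we form the corresponding variety $Z$.

Let $P=\{\sum k_i=0\}$. Up to a non-zero constant,
\begin{equation}\label{eq:fourier}
I(x)=\int_{P\cap i\R^{12}}R(k)\,e^{x\cdot k}\,dk,\qquad
R(k)=\frac{\hat\chi_1(k_1)\cdots\hat\chi_4(k_4)}{(k_1+k_2)^2}.
\end{equation}
Let $A$ be the Weyl algebra in the variables $x$. We identify it with the Weyl algebra in the variables $k$ by $k=\partial_x$ and $x=-\partial_k$. The distributions $I$ and $R\,\delta_P$ then generate isomorphic $A$-modules.

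\begin{lemma}\label{lem:holonomic}
The function $I$ is real analytic where the centres are distinct. For any germ of $I$, the space $M=K[\partial]I$ is finite-dimensional and isomorphic to $K\otimes_{\C[x]}AI$.
\end{lemma}
\begin{proof}
We use the distortion of \cite{Hun}. Near a configuration $x^*$ of distinct points, apply to $y$ and $y'$ the change of variables
\[
y\mapsto y+\sum_i\psi_i(y)(x_i-x_i^*),
\]
where the $\psi_i$ are smooth and compactly supported, with $\psi_i(x_j^*)=\delta_{ij}$. Each squared distance in \eqref{eq:I} becomes its value at $x^*$ times a polynomial in $x$, which is uniformly close to $1$ for complex $x$ near $x^*$. The integrand is then holomorphic in $x$ and dominated by an integrable function. This gives analyticity.

For a polynomial $Q\geq0$, the Laurent coefficients of the distribution $Q^s$ generate holonomic modules \cite{Ber}. Apply this at $s=-1$ to the denominator of the integrable function $R$. We find that $AI$ is holonomic.

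Suppose that an operator in $A$ kills a germ of $I$. By analyticity it kills $I$ on the connected set of distinct centres. It thus sends $I$ to a distribution of finite order supported on the collisions, and this distribution is killed by a power of $\prod_{i<j}(x_i-x_j)^2$. So the surjection $K\otimes AI\to M$ is injective.
\end{proof}

\subsection{The maximal cut}
Let $L$ be the simple regular holonomic $D$-module in the variables $k$ which is supported on $Z$ and is the module of delta functions along its smooth locus. Its characteristic variety consists of the closure of $X$, with multiplicity one, and possibly of components lying over collinear quadrilaterals. Set
\[
V=K\otimes_{\C[x]}L .
\]
This is a connection over $K$. It is simple or zero, because $L$ is simple, and Lemma~\ref{lem:lattice} below shows that it is not zero.

\begin{proposition}\label{prop:cut}
The connection $V$ is a subquotient of $M$.
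\end{proposition}
\begin{proof}
The imaginary points are Zariski dense in $P$. So an operator which kills the distribution $R\,\delta_P$ also kills the algebraic section $R\,\delta_P$, in which $R$ is regarded as a rational function on $P$. The module generated by this section is therefore a quotient of $AI$.

At a general point of $Z$, the four functions $q_i=k_i^2-\zeta_i^2$ are part of a coordinate system on $P$. The variety $Z$ projects onto each sphere, and $(k_1+k_2)^2$ is non-constant on it. Hence $R$ is there a unit times $\prod q_i^{-n_i}$, with all $n_i\geq1$. On a Zariski neighbourhood, $R$ thus generates $\mathcal O_P[1/q_1q_2q_3q_4]$, and the iterated residue maps this module onto the delta functions along $Z$. It follows that $L$ is a composition factor of $AI$. We conclude by Lemma~\ref{lem:holonomic}.
\end{proof}

\subsection{Exponents at infinity}
Let $\Sigma\subset Z(\Kb_0)$ be the fibre of the characteristic variety of $L$ over the generic point $x$. It consists of $\Sigma^\circ$ and possibly of collinear points. The characteristic variety is conic and Lagrangian, so all points of $\Sigma$ satisfy \eqref{eq:gradient}.

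We use the following theorem of Ito and Takeuchi \cite[Theorem 1.2]{IT}. The Fourier transform of a regular holonomic module is a vector bundle with connection on a dense \emph{conic} open set. Its rank is the number of points of the characteristic variety over a general $x$, counted with multiplicity.

Let $z=1/t_1$, so that $K=K_0(z)$. Let $\mathcal O\subset K$ be the ring of functions of degree at most zero. It is a discrete valuation ring with uniformiser $z$ and residue field $K_0$. Each $\partial_a$ raises valuations by at least one.

\begin{lemma}\label{lem:lattice}
There is an $\mathcal O$-lattice $V^\circ\subset V$ stable under the $\partial_a$. The joint eigenvalues of the $\partial_a$ on $V^\circ/zV^\circ$ are the points of $\Sigma$, and those in $\Sigma^\circ$ have multiplicity one.
\end{lemma}
\begin{proof}
Choose a good filtration $L_\bullet$ for the order in $\partial_k$, which is the degree in $x$. Let $V^\circ$ consist of the fractions $s/b$ with $b\in\C[x]$ and $s\in L_{\deg b}$. It is stable under the $\partial_a$. The quotient $V^\circ/zV^\circ$ is the degree zero part of the localisation of $\operatorname{gr}L$ at the non-zero homogeneous polynomials in $x$. On it, $\partial_x$ acts as multiplication by $k$. This gives the eigenvalues and their multiplicities.

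By the rank formula, $\dim_{K_0}V^\circ/zV^\circ=\dim_KV$. Lift a basis of the quotient to $V^\circ$. Rescaling a linear relation and reducing it modulo $z$ shows that the lifts form a basis of $V$, and that all elements of $V^\circ$ have coordinates in $\mathcal O$. So $V^\circ$ is a lattice.
\end{proof}

Embed $\Kb$ in the Puiseux field $\Kh=\bigcup K_0'((z^{1/d}))$, where $K_0'$ runs over the finite extensions of $K_0$ and $d\geq1$. Let $\mathcal T$ be the category of subquotients of tensor constructions on $V_{\Kb}$. An object $S$ of $\mathcal T$ is defined over a finite extension of $K$, and there it inherits a stable lattice. The joint eigenvalues $q$ on the reduction lie in $\mathbb Z\Sigma$. By \eqref{eq:gradient}, each is determined by $x\cdot q$.

The operator $T=z\sum_at_a\partial_a$ is $\Kb_0$-linear and preserves the lattice. Its eigenvalues on the reduction are the elements $z\,x\cdot q\in\Kb_0$. Taking its generalised eigenspaces modulo every power of $z$, we obtain
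\begin{equation}\label{eq:grading}
S\otimes\Kh=\bigoplus_{q\in\mathbb Z\Sigma}S_q,\qquad
S_q=\big\{s:\ (T-z\,x\cdot q)^js\to0\text{ as }j\to\infty\big\}.
\end{equation}
By the Leibniz rule, the $S_q$ are $\Kh$-subspaces, and this grading is compatible with morphisms and tensor products. The dimension of $S_q$ is the multiplicity of the eigenvalue $q$. We write $\Spe(S)$ for the set of $q$ with $S_q\neq0$.

\begin{lemma}\label{lem:spectrum}
If $S\in\mathcal T$ is $r$-compressible, then the $\Kb_0$-span of $\Spe(S)$ has dimension at most $r$.
\end{lemma}
\begin{proof}
Work over a sufficiently large finite extension of $K$. Let $\mathcal W$ be a space of vector fields, of dimension $12-r$, which kills a basis of $S$. Its elements $v$ with integral coefficients have reductions $\bar v$ spanning a space of the same dimension. Such a $v$ raises the valuation of every function by at least one. Computing in the given basis, we find that $v^js\to0$ for all $s\in S$. So $v$ is nilpotent on the reduction of the lattice. Its eigenvalues there are the numbers $\bar v\cdot q$ with $q\in\Spe(S)$, and they must all vanish.
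\end{proof}

\section{The Galois group of the maximal cut}\label{sec:galois}

\subsection{A large summand}
Since $V$ is simple, its Galois group is reductive and $V_{\Kb}$ is semisimple.

\begin{lemma}\label{lem:summand}
There is a simple summand $W$ of $V_{\Kb}$ such that $\Sigma^\circ\subset\Spe(W)$.
\end{lemma}
\begin{proof}
Regard $L$ as a holonomic module in the variables $x$. A generator is killed by a power of $\partial_{x_1}^2-\zeta_1^2$. So its characteristic variety, now for the order in $\partial_x$, lies in $\{k_1^2=0\}$. By Lemma~\ref{lem:fold}, it does not contain the conormal variety of $\Delta$. Thus $L$ is a vector bundle with connection at a general point of $\Delta$. By the theorem of Ito and Takeuchi, all its singular hypersurfaces are cones.

Take a simple summand $W$ whose spectrum contains $k^1$. A projector onto $W$ is an algebraic horizontal section of $\End V$. It is unramified wherever the connection is non-singular. By purity of the branch locus, it is defined on a finite \'etale cover of a conic open set $U_0\times\C^*$, where $U_0\subset\PP^{11}$ meets $\PP\Delta$ and $z$ is the coordinate on $\C^*$. As $\pi_1(U_0\times\C^*)=\pi_1(U_0)\times\mathbb Z$, the projector is defined over $\Kb_0^{\,\Gamma}(z^{1/d})$ for some $d$.

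Let $\Gamma$ act on $\Kh$ through the coefficients. Its action on $V\otimes\Kh$ commutes with the projector, and $\gamma\in\Gamma$ sends $V_q$ to $V_{\gamma q}$. So $\Spe(W)$ is stable under $\Gamma$. It contains $\Sigma^\circ$ by Proposition~\ref{prop:monodromy}.
\end{proof}

\subsection{A large simple factor}
Let $\g_V$ be the Lie algebra of the Galois group of $V$.

\begin{proposition}\label{prop:factor}
There is a simple factor $\s$ of $\g_V$ such that the $\Kb_0$-span of $\Spe(\s^\sharp)$ has dimension at least six.
\end{proposition}
\begin{proof}
As $m\geq6$, the representation $\Q^m$ of $W(D_m)$ is irreducible and non-trivial. By Proposition~\ref{prop:monodromy}, the vectors $k^1,\dots,k^m$ are therefore linearly independent over $\Q$, and their span contains no non-zero vector fixed by $\Gamma$. By Lemma~\ref{lem:inertia}, $\Gamma$ fixes $\Sigma\setminus\Sigma^\circ$ pointwise. So there is a homomorphism
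\[
\wt:\mathbb Z\Sigma\to\mathbb Z^m,\qquad \wt(k^j)=e_j,\qquad\wt(\Sigma\setminus\Sigma^\circ)=0 .
\]

The connection $\g_V^\sharp\subset\End(V_{\Kb})$ attached to the adjoint representation is the Lie algebra of endomorphisms which preserve every subconnection of every tensor construction \cite{Ka82}. Let $h_j$ act on $V_q$ by the $j$-th coordinate of $\wt(q)$. The grading \eqref{eq:grading} is compatible with morphisms and tensor products, so $h_j\in\g_V^\sharp\otimes\Kh$. These elements are semisimple and commute. Their weights on $W\otimes\Kh$ are the $\pm e_j$, each with multiplicity one, and possibly $0$.

The reductive Lie algebra $\g_V^\sharp\otimes\Kh$ acts irreducibly on $W\otimes\Kh$. Suppose that two of its simple factors act non-trivially. Then $W\otimes\Kh=W'\otimes W''$, where both factors have dimension at least two, and the weights are the sums of a weight of $W'$ and a weight of $W''$. Choose bases of weight vectors, and write $e_1=a+b$ accordingly. Let $a'$ and $b'$ be the weights of any other basis vectors of $W'$ and $W''$. Then
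\[
e_1+(a'+b')=(a'+b)+(a+b').
\]
By multiplicity one, neither weight on the right is $e_1$, so both have first coordinate at most zero. This forces $a'+b'=-e_1$. That weight also has multiplicity one, so $\dim W'=\dim W''=2$. This contradicts $\dim W\geq2m\geq12$.

Thus a single simple factor $\s$ acts non-trivially, and $\s^\sharp\otimes\Kh$ acts irreducibly on $W\otimes\Kh$. We have $\s^\sharp_q\,W_k\subset W_{k+q}$. By irreducibility, $\Spe(W)$ lies in one coset of the group generated by $\Spe(\s^\sharp)$. This group therefore contains $k-(-k)=2k$ for every $k\in\Sigma^\circ$. We conclude by Proposition~\ref{prop:span}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:cut}, the Galois group of $V$ is a quotient of that of $M=K[\partial]I$. So the factor $\s$ of Proposition~\ref{prop:factor} is a simple quotient of the Lie algebra of the Galois group of $M$. By Lemma~\ref{lem:spectrum}, $\s^\sharp$ is not $5$-compressible. By Lemma~\ref{lem:holonomic} and Theorem~\ref{thm:criterion}, the arity of $I$ is at least six.

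For the opposite inequality, let $g(x)\in\mathrm{SO}_3$ be the Gram--Schmidt frame of $x_1-x_4$ and $x_2-x_4$. Its entries are algebraic functions of $x$. The configuration $x_i'=g(x)^{-1}(x_i-x_4)$ has only six coordinates which are not identically zero. Each orbital lies in a finite-dimensional space of orbitals stable under rotations. Expanding in bases of these spaces gives a finite sum
\[
I(x)=\sum_\alpha c_\alpha\big(g(x)\big)\,I_\alpha(x'),
\]
where the $c_\alpha$ are polynomials and the $I_\alpha$ are four-centre integrals. Each $I_\alpha(x')$ is an analytic function of six algebraic functions of $x$. So the arity of $I$ is at most six. \qed

\end{document}
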